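\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathfrak{S}}
\newcommand{\hp}{\hat{\partial}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Classification of the Promotion Markov Chains\\ with Linear Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The promotion Markov chain of Ayyer, Klee, and Schilling extends the Tsetlin library from permutations to the linear extensions of a poset $P$. Its eigenvalues are known to be linear in the transition probabilities when $P$ is a rooted forest and, by work of Poznanovi\'c and Stasikelis, when $P$ is a union of ordinal sums of forests and ladders. We determine all posets with this property. They are exactly the forests with duplications of F\'eray and Reiner, and for every other poset some choice of probabilities produces a nonreal eigenvalue. For forests with duplications we give one formula for all the eigenvalues and their multiplicities. This proves a conjecture of Poznanovi\'c and Stasikelis and the two remaining parts of a conjecture of Ayyer, Klee, and Schilling. We also bound the mixing time for these posets, with the optimal leading constant.
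\end{abstract}

\noindent{\bf Keywords: extended promotion, linear extension, Markov chain, eigenvalues, forest with duplications}

\section{Introduction}\label{S:introduction}

The subject of this paper is the promotion Markov chain, a random walk on the linear extensions of a finite poset $P$. In one step, an element $k$ is picked with probability $x_k$ and Sch\"utzenberger's promotion~\cite{Sch72} is started from $k$. Ayyer, Klee, and Schilling~\cite{AKS14a} defined this chain and proved that its eigenvalues are linear forms in the $x_k$ when $P$ is a rooted forest. In~\cite{AKS14b} they found other posets with this property and conjectured some necessary conditions for it. Our goal is to find all such posets, together with their spectra.

When $P$ is an antichain, the chain is the Tsetlin library~\cite{Tse63}, in which the chosen book is returned to the end of a shelf. Its spectrum was found by Donnelly~\cite{Don91}, Kapoor and Reingold~\cite{KR91}, and Phatarfod~\cite{Pha91}. There is one eigenvalue for each permutation $\sigma$ of the books, namely the sum of the $x_k$ over the fixed points $k$ of $\sigma$.

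Linear eigenvalues were later explained by the structure of the monoid generated by the moves. This was done for hyperplane walks by Bidigare, Hanlon, and Rockmore~\cite{BHR99}, for left regular bands by Brown~\cite{Bro00}, and for triangularizable monoids by Steinberg~\cite{Ste06,Ste08}. The result for rooted forests fits into this theory through $\mathcal R$-trivial monoids~\cite{AKS14a,ASST15}. The work closest to ours is that of Poznanovi\'c and Stasikelis~\cite{PS18}. They proved linearity when each component of $P$ is an ordinal sum of a rooted forest and a ladder, gave a recursive procedure for the eigenvalues, and conjectured linearity for one more family. In~\cite{PS19} they showed that the monoids of the forest and ladder posets are triangularizable.

We prove that the eigenvalues are linear if and only if each element of $P$ has a common lower bound with at most one element incomparable to it (Theorem~\ref{classification}). The posets satisfying this condition have appeared in a different setting. They are the forests with duplications, which F\'eray and Reiner~\cite{FR12} showed to be the posets whose ring of $P$-partitions is a complete intersection. For all of them we find the spectrum in a form that directly extends the one for the Tsetlin library (Theorem~\ref{formula}). The eigenvalues are indexed by the transverse permutations of Dorpalen-Barry, Kim, and Reiner~\cite{DKR22}.

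Section~\ref{S:notation} contains the definitions and the statements of the results. In Section~\ref{S:small} we examine three small posets and show that they obstruct linearity for every poset outside our class. The main theorems are proved in Section~\ref{S:proofmain}. Section~\ref{S:convergence} treats the partition function and the rate of convergence, and Section~\ref{S:other} describes what remains true for arbitrary posets.

\section{Background and main results}\label{S:notation}

Let $P$ be a poset on $[n]=\{1,\dots,n\}$ with order $\preceq$. A \emph{linear extension} of $P$ is a word $\pi=\pi_1\cdots\pi_n$ listing its elements so that $u$ precedes $v$ whenever $u\prec v$. We write $\LL(P)$ for the set of linear extensions and $e(P)=|\LL(P)|$, with $e(\emptyset)=1$. Subsets of $P$ carry the induced order, and $P_{\succeq k}=\{v\in P: v\succeq k\}$. An \emph{upset} is a subset closed under going up, a \emph{downset} is the complement of an upset, and a subset $Q$ is \emph{convex} if $u\prec v\prec u'$ with $u,u'\in Q$ implies $v\in Q$.

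For $1\le i<n$, the operator $\tau_i$ on $\LL(P)$ exchanges $\pi_i$ and $\pi_{i+1}$ if they are incomparable and does nothing otherwise. For $k\in P$, the \emph{extended promotion operator} $\hp_k$ is given by
\[
\hp_k\pi=\tau_{n-1}\cdots\tau_{i+1}\tau_i\,\pi,\qquad\text{where }\pi_i=k,
\]
and $\tau_i$ is applied first. Let $G_k$ be the matrix indexed by $\LL(P)$ with ones in the positions $(\pi,\hp_k\pi)$ and zeros elsewhere. The \emph{promotion Markov chain} has the transition matrix
\[
M^P=\sum_{k\in P}x_kG_k,
\]
where the $x_k$ are positive and sum to $1$. In statements about the characteristic polynomial we treat the $x_k$ as indeterminates. We say that $P$ has \emph{linear spectrum} if $\det(\lambda I-M^P)$ is a product of factors of degree one in $\mathbb C[\lambda,x_1,\dots,x_n]$.

A \emph{rooted forest} is a poset in which each element is covered by at most one element. We write $P+Q$ for the disjoint union, $P\oplus Q$ for the ordinal sum with $P$ below $Q$, and $A_i$ for an antichain of size $i$. A \emph{ladder} is an ordinal sum of antichains of size $1$ or $2$, which we call its \emph{levels}. The following theorem is due to Ayyer, Klee, and Schilling when the ladders are empty, and to Poznanovi\'c and Stasikelis in general.

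\begin{thm}[\cite{AKS14a,PS18}]\label{known}
If $F_1,\dots,F_j$ are rooted forests and $L_1,\dots,L_j$ are ladders, then $(F_1\oplus L_1)+\cdots+(F_j\oplus L_j)$ has linear spectrum.
\end{thm}

Two conjectures concern the posets beyond this class.

\begin{conj}[\cite{AKS14b}]\label{conjAKS}
Suppose that $P$ has linear spectrum and is not a rooted forest. Then
\begin{enumerate}[(1)]
\item every nonzero coefficient of an eigenvalue is $1$ or $-1$;
\item every element of $P$ is covered by at most two elements;
\item if $x_k$ has coefficient $-1$ in an eigenvalue, then $k$, or an element covering $k$, is covered by two elements.
\end{enumerate}
\end{conj}

\begin{conj}[\cite{PS18}]\label{conjPS}
Every poset whose Hasse diagram is contained in that of $A_j\oplus A_2$ has linear spectrum.
\end{conj}

Part (3) of Conjecture~\ref{conjAKS} was disproved in~\cite{PS18}. The same paper proves Conjecture~\ref{conjPS} when at most one edge is missing.

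Call two elements of $P$ \emph{twins} if they are incomparable and have a common lower bound. A poset is a rooted forest exactly when it has no twins. We say that $P$ is a \emph{forest with duplications} if every element has at most one twin. This property passes to all subsets of $P$. The class and its name come from~\cite{FR12}, where the definition is recursive. We check in Remark~\ref{FRdef} that the two definitions agree.

The three posets in Figure~\ref{obstructions} are not forests with duplications, since in each of them $a$ and $b$ are both twins of $c$. Their covering relations are
\[
Y_1:\ u\prec a,b,c;\qquad Y_2:\ u\prec a\prec b,\ \ u\prec c;\qquad Y_3:\ u\prec a,c,\ \ v\prec b,c.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\node (u1) at (0,0) {$u$}; \node (a1) at (-1,1.1) {$a$};
\node (b1) at (0,1.1) {$b$}; \node (c1) at (1,1.1) {$c$};
\draw (u1)--(a1) (u1)--(b1) (u1)--(c1);
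\node at (0,-0.8) {$Y_1$};
\node (u2) at (4,0) {$u$}; \node (a2) at (3.3,1.1) {$a$};
\node (b2) at (3.3,2.2) {$b$}; \node (c2) at (4.7,1.1) {$c$};
\draw (u2)--(a2) (a2)--(b2) (u2)--(c2);
\node at (4,-0.8) {$Y_2$};
\node (u3) at (7.6,0) {$u$}; \node (v3) at (9,0) {$v$};
\node (a3) at (6.9,1.1) {$a$}; \node (c3) at (8.3,1.1) {$c$};
\node (b3) at (9.7,1.1) {$b$};
\draw (u3)--(a3) (u3)--(c3) (v3)--(c3) (v3)--(b3);
\node at (8.3,-0.8) {$Y_3$};
\end{tikzpicture}
\caption{The three obstructions to linear spectrum.}
\label{obstructions}
\end{figure}

Our main result is the following classification.

\begin{thm}\label{classification}
For a finite poset $P$, the following are equivalent.
\begin{enumerate}[(a)]
\item $P$ has linear spectrum.
\item All eigenvalues of $M^P$ are real, for every choice of the probabilities $x_k$.
\item The matrices $G_1,\dots,G_n$ are simultaneously upper-triangularizable over $\mathbb C$.
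\item No convex subset of $P$ is isomorphic to $Y_1$, $Y_2$, or $Y_3$.
\item $P$ is a forest with duplications.
\end{enumerate}
\end{thm}

Condition (c) is a hypothesis of the recursive procedure in~\cite{PS18}. For general matrices it is stronger than the factorization in (a), but the theorem shows that here the two coincide. The equivalence of (d) and (e) is a version for convex subsets of the characterization of forests with duplications by three forbidden induced subposets~\cite[Theorem~10.5]{FR12}.

We next describe the eigenvalues. A permutation $\sigma$ of the set $P$ is \emph{transverse}~\cite{DKR22} if its cycles can be listed as $B_1,\dots,B_r$ in such a way that $u\prec v$, $u\in B_i$, $v\in B_j$ imply $i<j$. In particular, each cycle is an antichain. Let $\TT(P)$ be the set of transverse permutations. It has $e(P)$ elements (see Lemma~\ref{transverse}). For $\sigma\in\TT(P)$ and $k\in P$, put
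\[
\chi_\sigma(k)=\begin{cases}\sgn\bigl(\sigma|_{P_{\succeq k}}\bigr)&\text{if }\sigma(P_{\succeq k})=P_{\succeq k},\\[2pt] 0&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad
\lambda_\sigma=\sum_{k\in P}\chi_\sigma(k)\,x_k .
\]

\begin{thm}\label{formula}
If $P$ is a forest with duplications, then
\begin{equation}\label{charpoly}
\det(\lambda I-M^P)=\prod_{\sigma\in\TT(P)}(\lambda-\lambda_\sigma).
\end{equation}
\end{thm}

For an antichain, every permutation is transverse and $\lambda_\sigma=\sum_{\sigma(k)=k}x_k$, so we recover the spectrum of the Tsetlin library.

\begin{exa}\label{Mexample}
Let $P$ be the poset on $[5]$ with covering relations $1\prec4$, $2\prec4$, $2\prec5$, and $3\prec5$. Its only twins are $4$ and $5$, and it is not covered by Theorem~\ref{known}. The $16$ transverse permutations and their eigenvalues are as follows.
\begin{center}
\begin{tabular}{ll}
\toprule
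$\sigma$ & $\lambda_\sigma$\\
\midrule
$\mathrm{id}$ & $x_1+x_2+x_3+x_4+x_5$\\
$(23)$ & $x_1+x_4+x_5$\\
$(13)$ & $x_2+x_4+x_5$\\
$(12)$ & $x_3+x_4+x_5$\\
$(123)$, $(132)$ & $x_4+x_5$\\
$(15)$, $(15)(23)$ & $x_4$\\
$(34)$, $(12)(34)$ & $x_5$\\
$(45)$, $(13)(45)$ & $-x_2$\\
$(12)(45)$, $(23)(45)$, $(123)(45)$, $(132)(45)$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
\end{exa}

The two theorems settle what was left of both conjectures and give the correct form of part~(3).

\begin{cor}\label{conjectures}
Conjecture~\ref{conjPS} and parts (1) and (2) of Conjecture~\ref{conjAKS} are true. Moreover, if $P$ has linear spectrum, then $x_k$ has coefficient $-1$ in some eigenvalue if and only if some $v\succeq k$ is covered by two elements.
\end{cor}

The promotion Markov chain is irreducible and aperiodic for every poset~\cite{AKS14a}, and its stationary distribution is known.

\begin{thm}[\cite{AKS14a}]\label{stationary}
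The stationary probability of $\pi\in\LL(P)$ is proportional to
\[
\omega(\pi)=\prod_{i=1}^n\frac1{x_{\pi_1}+\cdots+x_{\pi_i}}.
\]
\end{thm}

The \emph{partition function} $Z_P$ is the factor for which the numbers $Z_P\,\omega(\pi)$ sum to $1$. In Section~\ref{S:convergence} we compute it for forests with duplications. We also show that for these posets the chain is within $e^{-c}$ of stationarity after $(\log(3n)+c)/\min_k x_k$ steps.

Throughout the proofs we use the standard description of promotion by sliding~\cite{Sch72,AKS14a}. A \emph{labeling} is an injective order-preserving map $t\colon P\to\mathbb Z$. It represents the linear extension that lists the elements by increasing label. The \emph{promotion path} from $k$ is the chain $k=u_0\prec u_1\prec\cdots\prec u_\ell$ in which $u_{i+1}$ has the smallest label among the elements covering $u_i$, and $u_\ell$ is maximal. To apply $\hp_k$, discard the label of $k$, give $u_i$ the old label of $u_{i+1}$ for $i<\ell$, and give $u_\ell$ a new label larger than all the others. Indeed, under the successive transpositions $u_0$ travels to the right until it meets $u_1$, then $u_1$ travels until it meets $u_2$, and so on. When several operators are applied in succession, we always start with nonpositive labels and use $j$ as the new label in step $j$.

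\section{The case of three small posets}\label{S:small}

In this section we prove that each of conditions (a) and (b) of Theorem~\ref{classification} implies (d), and that (d) implies (e). We say that $P$ has \emph{real spectrum} if it satisfies (b). By scaling and continuity, this means that the eigenvalues of $M^P$ are real for all nonnegative values of the $x_k$.

\begin{lem}\label{three}
None of $Y_1$, $Y_2$, $Y_3$ has linear spectrum, and none has real spectrum.
\end{lem}

\begin{proof}
Set $x_a=x_b=z$, $x_c=0$, and $x_u=y$, and for $Y_3$ also set $x_v=y$. We follow the position, $1$, $2$, or $3$, of $c$ in the subword formed by $a$, $b$, and $c$.

In all three posets, $\hp_a$ moves $c$ one place to the left if $a$ precedes $c$, and otherwise leaves its position unchanged. The same holds for $\hp_b$ and $b$. In $Y_1$ and $Y_2$, the operator $\hp_u$ changes the position by $1\mapsto3\mapsto2\mapsto1$. In $Y_3$, the operator $\hp_u$ moves the earlier of $a,c$ to the end, and $\hp_v$ moves the earlier of $b,c$ to the end. So in $Y_3$ both operators send position $1$ to $3$ and position $3$ to $2$, while position $2$ is sent to $1$ by one of them and to $3$ by the other.

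It follows that the functions of the position of $c$ form an invariant subspace for the transition matrix. The action on this subspace is given by
\[
K=\begin{pmatrix}2z&0&y\\ y+z&z&0\\ 0&y+2z&0\end{pmatrix}\ \text{ for }Y_1,Y_2,
\qquad
K'=\begin{pmatrix}2z&0&2y\\ y+z&z&y\\ 0&2y+2z&0\end{pmatrix}\ \text{ for }Y_3 .
\]
We have
\begin{align*}
\det(\lambda I-K)&=(\lambda-y-2z)\bigl(\lambda^2+(y-z)\lambda+y(y+z)\bigr),\\
\det(\lambda I-K')&=(\lambda-2y-2z)\bigl(\lambda^2+(2y-z)\lambda+2y^2\bigr).
\end{align*}
The quadratic factors have discriminants $z^2-6yz-3y^2$ and $z^2-4yz-4y^2$. Neither is a square in $\mathbb C[y,z]$, and both are negative when $z=0<y$.
\end{proof}

\begin{lem}\label{heredity}
If $P$ has linear spectrum, then so does every nonempty convex subset of $P$. The same is true for real spectrum.
\end{lem}

\begin{proof}
A convex subset is an upset of the downset that it generates. It can therefore be reached by repeatedly deleting maximal elements and then repeatedly deleting minimal elements. So it suffices to treat $Q=P\setminus\{z\}$ with $z$ minimal or maximal.

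Suppose that $z$ is minimal. For $k\ne z$ and $\pi'\in\LL(Q)$ we have $\hp_k(z\pi')=z(\hp_k\pi')$. Hence, when $x_z=0$, the matrix $M^P$ is block triangular with $M^Q$ as a diagonal block. Both claims follow.

Suppose that $z$ is maximal. Then $\hp_z$ moves $z$ to the end. Thus $G_z$, acting on row vectors, is a projection onto the span of the words $\pi'z$ with $\pi'\in\LL(Q)$. For $k\ne z$ we have $\hp_k(\pi'z)=\tau_{n-1}\bigl((\hp_k\pi')z\bigr)$, and therefore
\[
\hp_z\hp_k(\pi'z)=(\hp_k\pi')z .
\]
Take a basis consisting of the words $\pi'z$ followed by a basis of the kernel of $G_z$. In this basis
\[
G_z=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad
\sum_{k\ne z}x_kG_k=\begin{pmatrix}M^Q&N_{12}\\ N_{21}&N_{22}\end{pmatrix}
\]
for some matrices $N_{ij}$. Setting $x_z=y$, we get
\begin{equation}\label{leading}
\det\bigl((\lambda+y)I-M^P\bigr)=\det\begin{pmatrix}\lambda I-M^Q&-N_{12}\\ -N_{21}&(\lambda+y)I-N_{22}\end{pmatrix}.
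\end{equation}
As a polynomial in $y$, this has degree $d=e(P)-e(Q)$ and leading coefficient $\det(\lambda I-M^Q)$.

If $P$ has linear spectrum, then \eqref{leading} is a product of factors of degree one. Its leading coefficient in $y$ is the product of their leading coefficients, each of which has degree at most one. So $Q$ has linear spectrum.

If $P$ has real spectrum, fix nonnegative values of the $x_k$ for $k\neq z$. For every $y>0$, the polynomial \eqref{leading} in $\lambda$ has only real roots. After division by $y^d$, it converges locally uniformly to $\det(\lambda I-M^Q)$ as $y\to\infty$. By Hurwitz's theorem, the limit has only real roots.
\end{proof}

\begin{lem}\label{convex}
If no convex subset of $P$ is isomorphic to $Y_1$, $Y_2$, or $Y_3$, then $P$ is a forest with duplications.
\end{lem}

\begin{proof}
Let $C(u)$ be the set of elements covering $u$. We have $|C(u)|\le2$, because $u$ and three elements of $C(u)$ would form a convex copy of $Y_1$.

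We claim that if $C(u)=\{a,c\}$, then the same elements lie strictly above $a$ and strictly above $c$. If not, then after possibly exchanging $a$ and $c$, we can choose $b$ minimal subject to $b\succ a$ and $b\not\succ c$. Then $b$ is incomparable to $c$. An element strictly between $u$ and $b$ is not weakly above $c$, so it is weakly above $a$, and by minimality it equals $a$. Thus $\{u,a,b,c\}$ is a convex copy of $Y_2$, a contradiction.

Next, every pair of twins $\{a,c\}$ is of the form $C(u)$. To see this, let $u$ be a maximal common lower bound of $a$ and $c$, and choose $a',c'\in C(u)$ with $a'\preceq a$ and $c'\preceq c$. By maximality, $a'\ne c'$. If $a'\prec a$, then $c'\prec a$ by the claim, and $c'$ is a larger common lower bound. Hence $a'=a$, and likewise $c'=c$.

Finally, suppose that $c$ has two twins $a\neq b$. Write $C(u)=\{a,c\}$ and $C(v)=\{b,c\}$. By the claim, the same elements lie strictly above each of $a,b,c$, so these three form an antichain. Consequently $u\not\prec b$ and $v\not\prec a$, which also makes $u$ and $v$ incomparable. So $\{u,v,a,b,c\}$ is a copy of $Y_3$. It is convex because all its relations are covering relations of $P$. This is again a contradiction.
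\end{proof}

\section{Proof of Theorems~\ref{classification} and~\ref{formula}}\label{S:proofmain}

For a nonempty word $w=k_1\cdots k_m$ in the elements of $P$, with repetitions allowed, let
\[
\hp_w=\hp_{k_m}\cdots\hp_{k_1},\qquad U(w)=\bigcup_{i=1}^mP_{\succeq k_i},\qquad \chi_\sigma(w)=\prod_{i=1}^m\chi_\sigma(k_i).
\]
Let $\fix_P(w)$ be the number of fixed points of $\hp_w$ on $\LL(P)$, so that $\fix_P(w)=\tr(G_{k_1}\cdots G_{k_m})$. Fixed point counts also underlie Steinberg's multiplicity formulas~\cite{Ste08}. Here we can evaluate them for every word, and so we will not need the structure of the monoid.

\begin{thm}\label{trace}
Let $P$ be any finite poset and let $w$ be a nonempty word such that $U(w)$ is a forest with duplications. Then
\[
\fix_P(w)=\sum_{\sigma\in\TT(P)}\chi_\sigma(w).
\]
\end{thm}

We first deduce the results of Section~\ref{S:notation} from this theorem and the lemmas below.

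\begin{proof}[Proof of Theorem~\ref{formula}]
Every subset of $P$ is a forest with duplications, so Theorem~\ref{trace} applies to all words. For $m\ge1$ it gives
\[
\tr\bigl((M^P)^m\bigr)=\sum_{w=k_1\cdots k_m}x_{k_1}\cdots x_{k_m}\fix_P(w)=\sum_{\sigma\in\TT(P)}\lambda_\sigma^{\,m}.
\]
By Lemma~\ref{transverse}, $|\TT(P)|=e(P)$. So the two sides of \eqref{charpoly} are monic polynomials in $\lambda$ of the same degree whose roots have the same power sums. They are equal by Newton's identities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
By Lemmas~\ref{three} and~\ref{heredity}, each of (a) and (b) implies (d). By Lemma~\ref{convex}, (d) implies (e). By Theorem~\ref{formula}, (e) implies (a) and (b). Since (c) clearly implies (a), it remains to show that (e) implies (c).

McCoy's theorem~\cite{McC36} states that complex square matrices $G_1,\dots,G_n$ are simultaneously upper-triangularizable if and only if
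\[
N=f(G_1,\dots,G_n)(G_iG_j-G_jG_i)
\]
is nilpotent for all $i,j$ and all noncommutative polynomials $f$. If (e) holds, then by Theorem~\ref{trace} the trace of a product of the $G_k$ does not depend on the order of the factors. So every such $N$ has trace zero. The positive powers of $N$ have the same form and thus also have trace zero. Hence $N$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{conjectures}]
If the Hasse diagram of $P$ is contained in that of $A_j\oplus A_2$, then only the two elements of $A_2$ can be twins. This proves Conjecture~\ref{conjPS}.

Now let $P$ have linear spectrum, so that it is a forest with duplications. Part (1) of Conjecture~\ref{conjAKS} follows from Theorem~\ref{formula}. Part (2) holds because any two elements covering the same element are twins. If $\chi_\sigma(k)=-1$, then $P_{\succeq k}$ contains a nontrivial cycle of $\sigma$ and is not a chain. So some $v\succeq k$ is covered by two elements. Conversely, if $v\succeq k$ is covered by $a$ and $b$, then the transposition $\sigma=(a\,b)$ is transverse by Lemma~\ref{structure}(d), and $\chi_\sigma(k)=-1$.
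\end{proof}

We turn to the proof of Theorem~\ref{trace}. The first two lemmas hold for all posets and reduce the theorem to the case $U(w)=P$.

\begin{lem}\label{flush}
Let $P$ be a poset of size $n$, let $w$ be a nonempty word, and let $U=U(w)$. After $\hp_w$ has been applied $n$ times, the elements with positive labels are exactly those of $U$. Consequently,
\[
\fix_P(w)=e(P\setminus U)\,\fix_U(w).
\]
\end{lem}

\begin{proof}
Let $J$ be the set of elements whose current label is nonpositive. It is a downset, and it never grows because the label of an element never decreases. It contains $P\setminus U$, since all the promotion paths lie in $U$. A step $\hp_k$ with $k\in J$ discards a nonpositive label, so it decreases $|J|$.

Suppose that $J$ meets $U$ at the start of an application of $\hp_w$. Then $J$ contains some letter $k_i$ of $w$. Either $k_i$ leaves $J$ before its turn, or the step $\hp_{k_i}$ decreases $|J|$. In both cases $J$ shrinks. Hence $J=P\setminus U$ after $n$ applications.

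It follows that every fixed point of $\hp_w$ has the form $\pi'\pi''$ with $\pi'\in\LL(P\setminus U)$ and $\pi''\in\LL(U)$. Every such word is in $\LL(P)$, and $\hp_w(\pi'\pi'')=\pi'(\hp_w\pi'')$. This gives the formula.
\end{proof}

The first assertion of the next lemma is from~\cite{DKR22}. We include a short proof.

\begin{lem}\label{transverse}
For every poset $P$ we have $|\TT(P)|=e(P)$. Moreover, for a nonempty word $w$ and $U=U(w)$,
\[
\sum_{\sigma\in\TT(P)}\chi_\sigma(w)=e(P\setminus U)\sum_{\sigma\in\TT(U)}\chi_\sigma(w).
\]
\end{lem}

\begin{proof}
Let $P\ne\emptyset$ and let $\min P$ be its set of minimal elements. Every transverse permutation has a cycle contained in $\min P$, namely $B_1$. So the sum of $(-1)^{|\mathcal A|}$ over all pairs $(\sigma,\mathcal A)$, where $\sigma\in\TT(P)$ and $\mathcal A$ is a set of cycles of $\sigma$ contained in $\min P$, is zero. Such a pair amounts to a subset $A\subseteq\min P$, an arbitrary permutation $\rho$ of $A$, and a transverse permutation of $P\setminus A$. The sign of the pair is $(-1)^{|A|}\sgn\rho$. Its sum over $\rho$ is $1$ if $A=\emptyset$, is $-1$ if $|A|=1$, and is $0$ otherwise. Therefore
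\[
|\TT(P)|=\sum_{a\in\min P}|\TT(P\setminus\{a\})|.
\]
The numbers $e(P)$ satisfy the same recurrence, and both equal $1$ for the empty poset.

If $\chi_\sigma(w)\ne0$, then $\sigma(U)=U$. Since $U$ is an upset, the transverse permutations preserving $U$ are exactly the products $\sigma'\sigma''$ with $\sigma'\in\TT(P\setminus U)$ and $\sigma''\in\TT(U)$. For these, $\chi_{\sigma'\sigma''}(w)=\chi_{\sigma''}(w)$. The second assertion now follows from the first.
\end{proof}

Now let $P$ be a forest with duplications and let $\DD$ be the set of its pairs of twins. These pairs are pairwise disjoint. For each $D\in\DD$ fix a reference order of its two elements. The \emph{sign} $s_D(\pi)$ is $1$ if they appear in this order in $\pi$, and $-1$ otherwise. For $k\in P$ let
\[
\epsilon_D(k)=1-|D\cap P_{\succeq k}|\in\{1,0,-1\}.
\]

\begin{lem}\label{structure}
Let $P$ be a forest with duplications and let $k\in P$.
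\begin{enumerate}[(a)]
\item $P_{\succeq k}$ is a ladder, and its levels of size two are the pairs of twins contained in it. The promotion path from $k$ consists of the element with the smallest label in each level. In particular, the path is determined by $k$ and the signs.
\item If $a$ and $b$ are twins, then $v\succ a$ if and only if $v\succ b$.
\item The operator $\hp_k$ preserves $s_D$ if $\epsilon_D(k)=1$, reverses $s_D$ if $\epsilon_D(k)=-1$, and sets $s_D$ to a value independent of $\pi$ if $\epsilon_D(k)=0$.
\item Every choice of signs is realized by a linear extension in which each element that has a twin is adjacent to it.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Two incomparable elements $a,b$ of $P_{\succeq k}$ are twins. Neither has another twin, so every other element of $P_{\succeq k}$ is comparable to both. Such an element lies above both or below both, since $a$ and $b$ are incomparable. Thus $P_{\succeq k}$ is a ladder with the stated levels. The elements covering a member of one level are the members of the next level, which gives the description of the path.

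(b) Apply (a) to a common lower bound of $a$ and $b$.

(c) Let $D=\{a,b\}$. If $\epsilon_D(k)=1$, the path avoids $D$ and the labels of $a$ and $b$ do not change. Otherwise the path contains exactly one element of $D$, say $a$. Then $a$ receives either the new label or the old label of an element above $a$, which by (b) is also above $b$. So $a$ comes after $b$ once the step is made. If $\epsilon_D(k)=-1$, then $a$ was the earlier twin, and the sign is reversed. If $\epsilon_D(k)=0$, then $a$ is the only element of $D\cap P_{\succeq k}$, so the resulting sign does not depend on $\pi$.

(d) Start with any linear extension. For each pair in turn, move the earlier twin to the place just before the later one. By (b), the result is a linear extension, and the pairs already treated stay adjacent. Adjacent twins can then be exchanged freely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trace}]
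By Lemmas~\ref{flush} and~\ref{transverse}, we may assume that $P=U(w)$. Then $P$ is a forest with duplications. Write $w=k_1\cdots k_m$ and $\epsilon_D(w)=\prod_i\epsilon_D(k_i)$. We show that both sides of the identity are equal to
\begin{equation}\label{product}
\prod_{D\in\DD}\bigl(1+\epsilon_D(w)\bigr).
\end{equation}

Let $s\colon\LL(P)\to\{\pm1\}^{\DD}$ record the signs. It is surjective by Lemma~\ref{structure}(d). By Lemma~\ref{structure}(c), there is a map $f$ from $\{\pm1\}^{\DD}$ to itself with $s(\hp_w\pi)=f(s(\pi))$, and $f$ acts on each coordinate separately. On the coordinate $D$ it is the identity, a constant map, or negation according as $\epsilon_D(w)$ is $1$, $0$, or $-1$. These maps have $2$, $1$, and $0$ fixed points. So $f$ has \eqref{product} fixed points.

We claim that $\hp_w^{\,n}\pi$ depends only on $s(\pi)$. By Lemma~\ref{structure}(a) and (c), the initial signs determine the signs and the promotion path at every one of the $nm$ steps. These paths determine the final position of every positive label. By Lemma~\ref{flush}, all the final labels are positive. This proves the claim.

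The map $s$ sends fixed points of $\hp_w$ to fixed points of $f$. It is injective on them, because a fixed point satisfies $\pi=\hp_w^{\,n}\pi$. To see that it is onto, let $f(\eta)=\eta$, choose $\pi_0$ with $s(\pi_0)=\eta$, and put $\pi=\hp_w^{\,n}\pi_0$. Then $s(\pi)=\eta$. Also $s(\hp_w\pi_0)=s(\pi_0)$, so the claim gives
\[
\hp_w\pi=\hp_w^{\,n}(\hp_w\pi_0)=\hp_w^{\,n}\pi_0=\pi .
\]
Hence $\fix_P(w)$ is equal to \eqref{product}.

For the other side, suppose that $\sigma\in\TT(P)$ and $\chi_\sigma(w)\ne0$. The sets $P_{\succeq k_i}$ are preserved by $\sigma$ and their union is $P$, so each cycle of $\sigma$ lies in one of them. A cycle is an antichain, so by Lemma~\ref{structure}(a) it is a single element or a pair of twins. Thus $\sigma=\sigma_T$ for some $T\subseteq\DD$, where $\sigma_T$ exchanges the two elements of each $D\in T$ and fixes everything else. Conversely, every $\sigma_T$ is transverse by Lemma~\ref{structure}(d).

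The permutation $\sigma_T$ preserves $P_{\succeq k}$ if and only if no $D\in T$ meets it in exactly one element. In that case each $D\in T$ contained in $P_{\succeq k}$ contributes a factor $-1$ to the sign. So $\chi_{\sigma_T}(k)=\prod_{D\in T}\epsilon_D(k)$, and
\[
\sum_{\sigma\in\TT(P)}\chi_\sigma(w)=\sum_{T\subseteq\DD}\ \prod_{D\in T}\epsilon_D(w)=\prod_{D\in\DD}\bigl(1+\epsilon_D(w)\bigr).\qedhere
\]
\end{proof}

\begin{rem}\label{FRdef}
F\'eray and Reiner build their posets from one-element posets by three operations: disjoint union, hanging a poset below an element, and duplicating an element $a$ for which the elements strictly below $a$ form a nonempty poset hung below $a$. By~\cite[Lemma~4.1]{FR12}, the duplicated pairs are pairwise disjoint, and two principal downsets that are neither disjoint nor nested are generated by such a pair. So each element has at most one twin.

Conversely, suppose that each element of $P$ has at most one twin. We argue by induction on $|P|$ and may assume that $P$ is connected. By Lemma~\ref{structure}(b), the twin of a maximal element is maximal. Two maximal elements with a common lower bound are twins. Hence the downsets generated by the maximal elements without twins and by the maximal pairs of twins partition $P$, and by connectedness there is only one of them. If $P$ has one maximal element, then the rest of $P$ is hung below it. If it has maximal twins $a,b$, split the other elements into those below both, those below $a$ only, and those below $b$ only. By Lemma~\ref{structure}(a), there are no relations between these three parts. We obtain $P$ by hanging the first part below $a$, duplicating $a$, and hanging the other two parts.

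Together with~\cite[Theorem~1.3]{FR12}, Theorem~\ref{classification} therefore shows that $P$ has linear spectrum if and only if its ring of $P$-partitions is a complete intersection.
\end{rem}

\section{Partition function and convergence rates}\label{S:convergence}

In this section $P$ is a forest with duplications. Let $x_{\preceq k}=\sum_{v\preceq k}x_v$, and for $D\in\DD$ let $x_{\preceq D}$ be the sum of the $x_v$ over the downset generated by $D$. The formula for the partition function in~\cite{PS18} extends to our class, and so does its inductive proof. It is a weighted form of the product formula for $e(P)$ in~\cite[Theorem~1.1]{FR12}.

\begin{prop}
If $P$ is a forest with duplications, then
\begin{equation}\label{Zp}
Z_P=\prod_{k\in P}x_{\preceq k}\prod_{D=\{a,b\}\in\DD}\frac{x_{\preceq D}}{x_{\preceq a}+x_{\preceq b}} .
\end{equation}
\end{prop}

\begin{proof}
Let $R_P$ be the right side of \eqref{Zp}. We prove that $\sum_\pi\omega(\pi)=1/R_P$ for all positive $x_k$, by induction on $n$. The case $n=1$ is immediate. Sorting the linear extensions by their last letter, we see that it suffices to show
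\[
\sum_{z\text{ maximal}}\frac{R_P}{R_{P\setminus\{z\}}}=x_1+\cdots+x_n .
\]
A maximal element $z$ without a twin contributes $x_{\preceq z}$ to the left side. A maximal pair of twins $D=\{a,b\}$ contributes
\[
(x_{\preceq a}+x_{\preceq b})\cdot\frac{x_{\preceq D}}{x_{\preceq a}+x_{\preceq b}}=x_{\preceq D}.
\]
As noted in Remark~\ref{FRdef}, the corresponding downsets partition $P$.
\end{proof}

Let $p_x=\min_kx_k$, let $\mu$ be the stationary distribution, and let $\mu_m$ be the distribution after $m$ steps from an arbitrary initial state. Their total variation distance is $\|\mu_m-\mu\|_{TV}=\frac12\sum_\pi|\mu_m(\pi)-\mu(\pi)|$.

\begin{thm}\label{convergence}
Let $P$ be a forest with duplications of size $n$ with $r$ pairs of twins. Then for all $m\geq 0$,
\[
\|\mu_m-\mu\|_{TV}\le(n+4r)(1-p_x)^m\le 3n\,e^{-mp_x}.
\]
\end{thm}

\begin{proof}
We store a labeling in $n$ \emph{slots}. Each element without a twin has its own slot. Each pair $D\in\DD$ has two slots, $D^-$ and $D^+$, holding the smaller and the larger of its two labels. The contents of the slots and the signs together determine the labeling.

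The \emph{slot path} of a step $\hp_k$ is obtained from the promotion path by replacing each element with the slot holding its label, and then inserting $D^+$ after each $D^-$. By the proof of Lemma~\ref{structure}(c), a twin on the promotion path always ends up with the larger label of its pair. So the step acts on the slots as follows. The last slot of the slot path receives the new label, every other slot of the path receives the content of the next one, and each slot off the path keeps its content. We call the slot from which a given slot receives its content its \emph{source}. Distinct slots have distinct sources, and the slot that held the label of $k$ is not a source.

Run two copies of the chain from arbitrary states, choosing the same elements and using the same new labels. Let $\alpha$ be the number of slots whose contents differ in the two copies, and let $\beta$ be the number of pairs whose signs differ. For $k\in P$, let $h(k)$ be the number of pairs $D$ whose signs differ and for which $\epsilon_D(k)=0$. Let $\delta(k)$ be $1$ if the copies differ in the slot that holds the label of $k$ in the first copy, and $0$ otherwise. Each element of a pair $D$ has $\epsilon_D=0$, so
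\begin{equation}\label{sums}
\sum_{k\in P}\delta(k)=\alpha,\qquad\sum_{k\in P}h(k)\ge2\beta .
\end{equation}

Let $\alpha'$ and $\beta'$ be the values after the step $\hp_k$. By Lemma~\ref{structure}(c), $\beta'=\beta-h(k)$. By Lemma~\ref{structure}(a), the two slot paths agree, except that for each of the $h(k)$ pairs just counted, one path contains $D^-,D^+$ and the other contains only $D^+$. Hence at most $2h(k)$ slots have different sources in the two copies, namely these slots $D^-$ and the slots that precede them on a path. The last slot of the two paths receives the same new label. Any other slot has the same source in both copies and differs after the step only if its source differed before. Therefore
\[
\alpha'\le\alpha-\delta(k)+2h(k).
\]

Put $\Phi=\alpha+4\beta$ and $\Phi'=\alpha'+4\beta'$. Then $\Phi'\le\Phi-\delta(k)-2h(k)$. Averaging over $k$ and using \eqref{sums}, we find that the conditional expectation of $\Phi'$ is at most
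\[
\Phi-p_x\alpha-4p_x\beta=(1-p_x)\Phi .
\]
Initially $\Phi\le n+4r$, and the two linear extensions are equal whenever $\Phi=0$. So they differ after $m$ steps with probability at most $(n+4r)(1-p_x)^m$. Starting the second copy from $\mu$ gives the first inequality. The second follows from $r\le n/2$.
\end{proof}

Thus the distance to stationarity is at most $e^{-c}$ once $m\geq(\log(3n)+c)/p_x$. The bound in~\cite{PS18}, which applies to a single ordinal sum of a forest and a ladder, is $2(n+c-1)/p_x$. The coefficient $1$ of $(\log n)/p_x$ is optimal for our class, because an antichain with uniform probabilities gives the inverse of the top-to-random shuffle, which needs $(1-o(1))\,n\log n$ steps~\cite{AD86}. For uniform probabilities, Wang~\cite{Wan26} recently proved a bound of order $n\log n$ for every poset, and earlier Rhodes and Schilling~\cite{RS22} obtained this order for a modified chain. Theorem~\ref{convergence} is restricted to forests with duplications, but it allows arbitrary probabilities on the elements.

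\section{Other posets}\label{S:other}

Theorem~\ref{classification} rules out a linear spectrum for all other posets as long as every $x_k$ is free. Formula \eqref{charpoly} does remain valid when suitable probabilities vanish.

\begin{thm}
Let $P$ be any finite poset and let $V$ be an upset of $P$ that is a forest with duplications. If $x_k=0$ for all $k\notin V$, then
\[
\det(\lambda I-M^P)=\prod_{\sigma\in\TT(P)}(\lambda-\lambda_\sigma).
\]
\end{thm}

\begin{proof}
Only words $w$ with all letters in $V$ contribute to $\tr((M^P)^m)$ and to $\sum_\sigma\lambda_\sigma^m$. For these words $U(w)\subseteq V$, so Theorem~\ref{trace} applies. We conclude as in the proof of Theorem~\ref{formula}.
\end{proof}

A description of the spectrum for all posets and all probabilities would have to include the orbit structure of ordinary promotion. Indeed, if $P=A_1\oplus Q$ and all the probability is placed on the minimal element, then $M^P$ is the permutation matrix of Sch\"utzenberger's promotion on $\LL(Q)$.

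Within the class of forests with duplications, our method determines the characteristic polynomial but not the Jordan form. The matrix $M^P$ is diagonalizable for antichains~\cite{Bro00} and for ladders~\cite{PS18}, but not for all rooted forests~\cite{PS18}. We leave open the question of exactly which forests with duplications have a diagonalizable transition matrix.

\end{document}
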